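# Invariant density estimation for bifurcating Markov chains without a bandwidth restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bitseki Penda and Delmas proved a central limit theorem (CLT) for the kernel estimator of the invariant density of a bifurcating Markov chain. For bandwidth $2^{-\gamma n}$ and ergodic rate $\alpha$, they require $2^{d\gamma}>2\alpha^2$. We show that this restriction is sharp for their estimator, and then remove it. After a small data-driven reweighting, the CLT holds under their other assumptions for every $\alpha<1$ and every bandwidth exponent, with the same variance. In general, $\alpha$ can be replaced by the essential spectral radius, and no estimator can improve on that threshold. We also determine the minimax rates for all $\alpha<1$.

## 1. Setting and previous results

Let $\mathbb G_n=\{0,1\}^n$ and $\mathbb T_n=\bigcup_{j\le n}\mathbb G_j$. A bifurcating Markov chain (BMC) on $\mathbb R^d$ with initial law $\nu$ and kernel $P$ is defined as follows [9]. The root satisfies $X_\emptyset\sim\nu$. Given $\mathcal F_n=\sigma(X_u:u\in\mathbb T_n)$, the pairs $(X_{u0},X_{u1})$, $u\in\mathbb G_n$, are independent with laws $P(X_u,\cdot)$.

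Let $Q$ be the average of the two marginals of $P$, and let $\mu$ be its invariant law. We write $\mu f=\int f\,d\mu$, $\|\cdot\|$ for the norm of $L^2(\mu)$, $L^2_0$ for the centred functions, and $|\cdot|_p$ for Lebesgue norms. Our assumptions are the following, for some $L<\infty$ and $\alpha\in(0,1)$.

- **(E)** $\|Q^jf-\mu f\|\le L\alpha^j\|f\|$ for all $j\ge0$ and $f\in L^2(\mu)$.
- **(D)** $Q(y,dz)\le L\,dz$ for all $y$, and $(\mu P)(dy,dz)\le L\,dy\,dz$.
- **(I)** $\nu Q^{k_0}\ll\mu$ for some $k_0\ge0$.

By (D), $\mu$ has a bounded density, also denoted $\mu$. Fix a continuity point $x$ of this density, a bounded integrable $K$ with $\int K=1$, and $\gamma\in(0,1/d)$. For $\mathbb A_n=\mathbb G_n$ or $\mathbb A_n=\mathbb T_n$, put
$$h=2^{-\gamma n},\qquad f_n(y)=h^{-d}K\Big(\frac{x-y}h\Big),\qquad N_n=|\mathbb A_n|h^d,\qquad \sigma^2=\mu(x)|K|_2^2 .$$
The ordinary kernel estimator is $\hat\mu_n=|\mathbb A_n|^{-1}\sum_{u\in\mathbb A_n}f_n(X_u)$.

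If $\mu$ is $s$-Hölder and $K$ has the corresponding order, the bias $\mu f_n-\mu(x)$ is $O(h^s)$. This is $o(N_n^{-1/2})$ when $\gamma>1/(2s+d)$. We state our CLTs with centring $\mu f_n$, which may then be replaced by $\mu(x)$.

**The best previous CLT** is, to my knowledge, that of Bitseki Penda and Delmas [3, Theorem 3.6 of the arXiv version]. It states that $\sqrt{N_n}(\hat\mu_n-\mu(x))\Rightarrow\mathcal N(0,\sigma^2)$ provided
$$2^{d\gamma}>2\alpha^2. \tag{1}$$
Besides (E), (D) and the bias conditions, it assumes that:

- the density in (I) is bounded;
- $P$ has a density with respect to $\mu\otimes\mu$;
- $Q$ is Hilbert–Schmidt on $L^2(\mu)$;
- two further integrability conditions hold, one of them a sixth-moment condition.

Condition (1) prevents the error $N_n^{-1/2}$ from being of smaller order than $\alpha^n$, however smooth $\mu$ is.

**Other related results.** The later moderate deviation principle [2] assumes uniform ergodicity and the stronger condition $2^{d\gamma}>2\alpha$. The adaptive risk bounds of [5, 6] require an ergodic rate below $1/2$. For a fixed test function, the transition at $2\alpha^2=1$ goes back to Kesten and Stigum [11]; see [4] for BMCs.

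On finite state spaces, Roch and Rohe [13] cross this threshold by generalized least squares with a known covariance. Zhang, Rohe and Roch [17] do so in a block model with observed blocks. See also [16] for limit laws in the finite setting.

## 2. Results

### The calibrated estimator

Let $m_i$ be the empirical law of generation $i$. For $v\in\mathbb G_k$ and $i\ge k$, let $m_i^v$ be the empirical law of the descendants of $v$ in generation $i$. For $w\in\mathbb R^{\mathbb G_k}$, put $m_i^w=2^{-k}\sum_v w_vm_i^v$.

For a finite signed measure $\zeta$, let
$$\|\zeta\|_*^2=\iint e^{-|y-z|^2/2}\zeta(dy)\zeta(dz)=\int\Big|\int e^{\mathrm i t\cdot y}\zeta(dy)\Big|^2\,\mathcal N(0,I_d)(dt).$$
This is a norm, by uniqueness of Fourier transforms.

For $j\ge4$, set $k=\lfloor\sqrt j\rfloor$ and
$$\mathcal W_j=\Big\{w\in\mathbb R^{\mathbb G_k}:\ 2^{-k}\sum_vw_v=1,\ \ \max_v|w_v-1|\le 1/j\Big\}.$$
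Let $w^{(j)}$ be the minimizer of least Euclidean norm of
$$w\longmapsto\|m^w_{j-1}-m^w_{j-2}\|_*^2\qquad\text{over }\mathcal W_j .$$
This is a convex quadratic program. Its solution $w^{(j)}$ is $\mathcal F_{j-1}$-measurable, being the limit as $\epsilon\downarrow0$ of the unique minimizer with penalty $\epsilon|w|^2$.

If $u\in\mathbb G_j$ descends from $v\in\mathbb G_k$, put $\omega_u=w^{(j)}_v$. Put $\omega_u=1$ on $\mathbb T_3$. Define
$$\tilde\mu_n=\frac1{|\mathbb A_n|}\sum_{u\in\mathbb A_n}\omega_uf_n(X_u).$$
The weights do not depend on $x$, $K$, $h$ or any parameter of the chain.

Let $\rho$ be the essential spectral radius of $Q$ on $L^2(\mu)$. Thus, for each $\beta>\rho$, the spectrum in $\{|z|\ge\beta\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. Always $\rho\le\alpha$, and $\rho=0$ if $Q$ is Hilbert–Schmidt.

**Theorem 1.** *Assume (E), (D), (I) and $2^{d\gamma}>2\rho^2$. Then, for both choices of $\mathbb A_n$,*
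$$\sqrt{N_n}\,(\tilde\mu_n-\mu f_n)\Rightarrow\mathcal N(0,\sigma^2).$$
*In particular, under the hypotheses of [3] with condition (1) deleted, $\sqrt{N_n}(\tilde\mu_n-\mu(x))\Rightarrow\mathcal N(0,\sigma^2)$ for every $\alpha\in(0,1)$.*

No regularity of $y\mapsto Q(y,\cdot)$ is needed. In the example simulated in [3], where $d=1$, $s=2$ and $\alpha=0.9$, condition (1) limits the rate to about $|\mathbb A_n|^{-0.15}$. Theorem 1 gives every exponent below $0.4$.

### Sharpness

The next theorem extends the result of [3] to weaker hypotheses. It also shows that the estimator must be changed in order to remove (1).

**Theorem 2.** *Assume (E), (D) and (I).*

*(a) If (1) holds, then $\sqrt{N_n}(\hat\mu_n-\mu f_n)\Rightarrow\mathcal N(0,\sigma^2)$.*

*(b) Suppose that $Q|_{L^2_0}$ has an algebraically simple real eigenvalue $\lambda$ with $2\lambda^2>1$, and that the rest of its spectrum lies in a centred disc of radius less than $|\lambda|$. Let $Q\phi=\lambda\phi$, $Q^*\psi=\lambda\psi$ and $\mu(\phi\psi)=1$. Suppose that $\psi\mu$ is continuous at $x$. Then $W=\lim\lambda^{-n}m_n\phi$ exists almost surely, and*
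$$\sqrt{N_n}(\hat\mu_n-\mu f_n)=Z_n+\sqrt{N_n}\,\lambda^n\big(c_\lambda\psi(x)\mu(x)W+o_{\mathbb P}(1)\big)+o_{\mathbb P}(1).$$
*Here $(Z_n,W)\Rightarrow(Z,W)$, with $Z\sim\mathcal N(0,\sigma^2)$ independent of $W$. The constant is $c_\lambda=1$ for $\mathbb G_n$ and $c_\lambda=\lambda/(2\lambda-1)$ for $\mathbb T_n$.*

For example, take the autoregressive model of [3]: $X_{ui}=\alpha X_u+\sqrt{1-\alpha^2}\,\varepsilon_{ui}$, with independent standard Gaussian noise and $2\alpha^2>1$. Then $\lambda=\alpha$ and $\phi(y)=\psi(y)=y$. Summing the noise over generations gives $W-X_\emptyset\sim\mathcal N\big(0,\frac{1-\alpha^2}{2\alpha^2-1}\big)$, independent of $X_\emptyset$.

Let $x\ne0$ and $\mathbb A_n=\mathbb G_n$. If $2^\gamma=2\alpha^2$, the limit law is that of $Z+x\mu(x)W$. If $2^\gamma<2\alpha^2$, the normalized error diverges in probability. So (1) is necessary and sufficient in this model, which explains the failure observed numerically in [3].

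The threshold in Theorem 1 cannot be lowered by any estimator.

**Theorem 3.** *Let $2^{d\gamma}<2\alpha^2$, and let $\hat\theta_n$ be any sequence of estimators based on $(X_u)_{u\in\mathbb T_n}$. There is a BMC satisfying (E), (D) and (I), hence with $\rho\le\alpha$, for which $\sqrt{N_n}(\hat\theta_n-\mu(x))$ is not tight. Its invariant density is $C^\infty$ with bounded derivatives.*

We do not settle the boundary case $2^{d\gamma}=2\rho^2$.

### Minimax rates

Let $\mathcal C$ be the class of BMCs satisfying (E), (D) and $\nu\le L\mu$, whose invariant density has $s$-Hölder norm at most $L$. Let $\mathcal C_{\rm HS}$ be the subclass with $\|Q\|_{\rm HS}\le L$. Write $\epsilon_n=2^{-ns/(2s+d)}$ for the i.i.d. rate.

**Theorem 4.** *Let $\alpha\in(0,1)$, $s>0$ and $L\ge L_0(\alpha,s,d)$. As $n\to\infty$, the minimax risk $\inf_{\hat\theta}\sup\big(\mathbb E|\hat\theta-\mu(x)|^2\big)^{1/2}$ has the following exact order.*

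| Class | Observing $\mathbb T_n$ | Observing only $\mathbb G_n$ |
|---|---|---|
| $\mathcal C_{\rm HS}$ | $\epsilon_n$ | $\epsilon_n+\alpha^n$ |
| $\mathcal C$ | $\epsilon_n+\alpha^n$ | $\epsilon_n+\alpha^n$ |

The upper-left entry uses a second estimator, which depends on $\alpha$, $s$ and $L$.

**Sources of ideas.** Reweighting to meet balance conditions is the calibration method of survey sampling [7]. Weights that minimize a kernel discrepancy between a law and its one-step image are used in off-policy evaluation [12]. Here the weights are attached to whole subtrees, which lets them cancel the Kesten–Stigum martingale limits exactly. The second estimator is a constrained form of Prony–Shanks extrapolation [14].

## 3. Second moments

Constants $C$ do not depend on generation indices or test functions.

We may assume that
$$\mathbb E\,m_jf\le C\mu f\qquad(f\ge0,\ j\ge k_0). \tag{2}$$
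Indeed, let $g=d(\nu Q^{k_0})/d\mu$ and $\Omega_R=\{g(X_v)\le R\text{ for all }v\in\mathbb G_{k_0}\}$. Then
$$\mathbb E[\mathbf 1_{\Omega_R}m_{k_0}f]\le\mu(fg\mathbf 1_{g\le R})\le R\,\mu f.$$
Conditioning on $\Omega_R$ preserves the dynamics after generation $k_0$, so (2) holds under $\mathbb P(\cdot\mid\Omega_R)$. Since $\mathbb P(\Omega_R)\to1$, it suffices to prove Theorems 1 and 2 under these conditional laws. On $\mathcal C$, (2) holds directly with $k_0=0$ and $C=L$.

Define the martingale differences
$$\xi_i^v(f)=m_i^vf-m^v_{i-1}(Qf),\qquad \xi_i(f)=m_if-m_{i-1}(Qf).$$
For random variables indexed by $v\in\mathbb G_k$, write $[Y_v]_k^2=2^{-k}\sum_v\mathbb E|Y_v|^2$.

**Lemma 5.** *For $i\ge k\ge k_0$ and $f\in L^2(\mu)$,*
$$[\xi^v_{i+1}(f)]_k^2\le C2^{k-i}\|f\|^2,\qquad [m_i^vf]_k^2\le C2^{k-i}\sum_{l=0}^{i-k}2^l\|Q^lf\|^2 .$$

*Proof.* Given $\mathcal F_i$, the variable $\xi^v_{i+1}(f)$ is the average of $2^{i-k}$ independent centred variables $\frac12(f(X_{u0})+f(X_{u1}))-Qf(X_u)$. Each has variance at most $Q(f^2)(X_u)$. Averaging over $v$ and using (2) gives the first bound. The second follows from the orthogonal decomposition
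$$m_i^vf=Q^{i-k}f(X_v)+\sum_{l=0}^{i-k-1}\xi^v_{i-l}(Q^lf).\qquad\square$$

Taking $k=k_0$ and using Jensen's inequality gives, for $i\ge k_0$,
$$\mathbb E\,\xi_{i+1}(f)^2\le C2^{-i}\|f\|^2,\qquad \mathbb E(m_if)^2\le C2^{-i}\sum_{l=0}^i2^l\|Q^lf\|^2. \tag{3}$$
Hence, by (E),
$$\mathbb E(m_if-\mu f)^2\le C\eta_i^2\|f\|^2,\qquad \eta_i^2:=2^{-i}\sum_{l=0}^i(2\alpha^2)^l\le C\big((i+1)2^{-i}+\alpha^{2i}\big). \tag{4}$$

## 4. Calibration removes the slow modes

Fix $\beta$ with $\max(\rho,2^{-1/2})<\beta<1$. The Riesz projection of $Q|_{L^2_0}$ for the spectrum in $\{|z|\ge\beta\}$ is real and has finite rank $r$. If $r=0$, all vector terms below are absent.

Write this projection as $f\mapsto\mu(f\psi)\cdot\phi$, where $\phi,\psi\in(L^2_0)^r$ and $\mu(\phi\psi^\top)=I$. Then $Q\phi=M\phi$ for a real matrix $M$ whose eigenvalues satisfy $\beta\le|\lambda|\le\alpha$. By the spectral radius formula, the remainder $f^\circ=f-\mu f-\mu(f\psi)\cdot\phi$ satisfies
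$$\|Q^lf^\circ\|\le C\beta^l\|f\|. \tag{5}$$

**Lemma 6.** *For $v\in\mathbb G_k$ with $k\ge k_0$, the limit $W_v=\lim_iM^{k-i}m_i^v\phi$ exists almost surely and in $L^2$, and $[W_v]_k\le C$. Given $\mathcal F_k$, the $W_v$ are independent with means $\phi(X_v)$. For $i\ge k$, the signed measures*
$$e_i^v=m_i^v-\mu-\big((M^{i-k}W_v)\cdot\psi\big)\mu$$
*satisfy $[e_i^vf]_k\le C\beta^{i-k}\|f\|$.*

*Proof.* The spectral radius of $M^{-1}$ is less than $\sqrt2$, so $\sum_l2^{-l}|M^{-l}|^2<\infty$. By Lemma 5, the martingale
$$M^{k-i}m_i^v\phi=\phi(X_v)+\sum_{l=k+1}^iM^{k-l}\xi_l^v(\phi)$$
is bounded in the norm $[\cdot]_k$, uniformly in $i$ and $k$. Together with the branching property, this proves the assertions about $W_v$. Moreover,
$$e_i^vf=m_i^vf^\circ-\mu(f\psi)\cdot\sum_{l>i}M^{i-l}\xi_l^v(\phi).$$
By Lemma 5, (5) and $2\beta^2>1$, the first term has norm at most $C\beta^{i-k}\|f\|$. The second has norm at most $C2^{-(i-k)/2}\|f\|\le C\beta^{i-k}\|f\|$. $\square$

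**Lemma 7.** *There is an almost surely finite $j_*$ such that, for every $j\ge j_*$, we have $k=\lfloor\sqrt j\rfloor\ge k_0$ and some $w^*\in\mathcal W_j$ satisfies $\sum_{v\in\mathbb G_k}w_v^*W_v=0$.*

*Proof.* By truncating $\psi$, choose a bounded $g:\mathbb R^d\to\mathbb R^r$ such that $\Gamma=\mu(\phi g^\top)$ is invertible. Put
$$\bar W_k=2^{-k}\sum_vW_v,\qquad \Gamma_k=2^{-k}\sum_vW_v\big(g(X_v)-m_kg\big)^\top .$$
By conditional independence, replacing $W_v$ by $\phi(X_v)$ changes these averages by $O(2^{-k/2})$ in $L^2$. Applying (4) to the entries of $\phi$ and $\phi g^\top$, and using $\mu\phi=0$, we obtain
$$\mathbb E|\bar W_k|^2+\mathbb E|\Gamma_k-\Gamma|^2\le C\eta_k^2 .$$
Since $\sum_kk^4\eta_k^2<\infty$, almost surely $k^2\bar W_k\to0$ and $\Gamma_k\to\Gamma$. For large $k$, define
$$w_v^*=1-\big(g(X_v)-m_kg\big)^\top\Gamma_k^{-1}\bar W_k .$$
These weights average to $1$, and
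$$2^{-k}\sum_vw_v^*W_v=\bar W_k-\Gamma_k\Gamma_k^{-1}\bar W_k=0.$$
Finally, $\max_v|w_v^*-1|=o(k^{-2})=o(1/j)$ almost surely. $\square$

The weights $w^*$ are not observable. The next proposition shows that the observable weights also remove the slow modes, up to the remainder in Lemma 6.

**Proposition 8.** *For $f\in L^2(\mu)$ and $j\ge\max(4,k_0^2)$,*
$$\mathbb E\Big[\mathbf 1_{\{j_*\le j\}}\big(m^{w^{(j)}}_{j-1}f-\mu f\big)^2\Big]\le C\beta^{2(j-\sqrt j)}\|f\|^2 .$$

*Proof.* Let $k=\lfloor\sqrt j\rfloor$. For $w\in\mathcal W_j$, put $z(w)=2^{-k}\sum_vw_vM^{j-1-k}W_v$. Then
$$m^w_{j-1}-\mu=(z(w)\cdot\psi)\mu+2^{-k}\sum_vw_ve^v_{j-1}, \tag{6}$$
$$m^w_{j-1}-m^w_{j-2}=\big((I-M^{-1})z(w)\cdot\psi\big)\mu+2^{-k}\sum_vw_v(e^v_{j-1}-e^v_{j-2}). \tag{7}$$
Simultaneously for all $w\in\mathcal W_j$, the last term of (7) has $\|\cdot\|_*$-norm at most
$$\mathcal E=2^{1-k}\sum_v\|e^v_{j-1}-e^v_{j-2}\|_* .$$
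Apply Lemma 6 to $\cos(t\cdot y)$ and $\sin(t\cdot y)$, and integrate in $t$. This gives $\mathbb E\,\mathcal E^2\le C\beta^{2(j-k)}$.

The matrix $I-M^{-1}$ is invertible, and the components of $\psi$ are linearly independent. So $z\mapsto\|((I-M^{-1})z\cdot\psi)\mu\|_*$ is a norm on $\mathbb R^r$. It is therefore at least $c|z|$ for some $c>0$.

On $\{j_*\le j\}$ we have $z(w^*)=0$. Using (7) twice and the minimality of $w^{(j)}$,
$$c|z(w^{(j)})|\le\big\|m^{w^{(j)}}_{j-1}-m^{w^{(j)}}_{j-2}\big\|_*+\mathcal E\le\big\|m^{w^*}_{j-1}-m^{w^*}_{j-2}\big\|_*+\mathcal E\le2\mathcal E .$$
On this event, (6) gives
$$\big|m^{w^{(j)}}_{j-1}f-\mu f\big|\le C\|f\|\,\mathcal E+2^{1-k}\sum_v|e^v_{j-1}f|.$$
Lemma 6 completes the proof. $\square$

## 5. Proofs of Theorems 1 and 2

By (D),
$$\sup Q|f_n|\le L|K|_1,\qquad \sup Q(f_n^2)\le L|K|_2^2\,h^{-d}. \tag{8}$$
Since $\mu Q=\mu$, the same bounds hold for $\mu|f_n|$ and $\mu(f_n^2)$.

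### Step 1: decomposition

Let $\mathcal J_n=\{n\}$ if $\mathbb A_n=\mathbb G_n$, and $\mathcal J_n=\{j:n/2<j\le n\}$ if $\mathbb A_n=\mathbb T_n$.

In the second case, the omitted generations contribute $o_{\mathbb P}(N_n^{-1/2})$ to either centred estimator. Those with $j<k_0$ contribute $O(1/N_n)$ deterministically. Those with $k_0\le j\le n/2$ contribute $O(2^{-n/2})$ in $L^1$, by (2), (8) and $0\le\omega_u\le2$.

Let $\Delta_u=f_n(X_{u0})+f_n(X_{u1})-2Qf_n(X_u)$. Siblings have equal weights, and the weights average to $1$ in each generation. Therefore
$$\sqrt{N_n}(\tilde\mu_n-\mu f_n)=\tilde Z_n+\sqrt{N_n}\,\tilde R_n+o_{\mathbb P}(1), \tag{9}$$
where
$$\tilde Z_n=\Big(\frac{h^d}{|\mathbb A_n|}\Big)^{1/2}\sum_{j\in\mathcal J_n}\sum_{u\in\mathbb G_{j-1}}\omega_{u0}\Delta_u,\qquad \tilde R_n=\sum_{j\in\mathcal J_n}\frac{2^j}{|\mathbb A_n|}\big(m^{w^{(j)}}_{j-1}-\mu\big)(Qf_n).$$
The same decomposition holds for $\hat\mu_n$, with terms $Z_n$ and $R_n$ obtained by setting all weights to $1$.

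### Step 2: the martingale term

We use the martingale CLT [10, Corollary 3.1] in the following form. Suppose the increments of a martingale array are bounded by constants tending to zero, and the sums of conditional variances converge in probability to a constant $\sigma^2$. Then the row sums converge in law to $\mathcal N(0,\sigma^2)$.

Reveal the sibling pairs one at a time, generation by generation. Then $Z_n$ is a sum of martingale differences bounded by $4|K|_\infty N_n^{-1/2}\to0$. The sum of their conditional variances is
$$\sum_{j\in\mathcal J_n}\frac{2^j}{|\mathbb A_n|}m_{j-1}V_n,\qquad V_n=h^d\big(Q(f_n^2)+P(f_n\otimes f_n)-2(Qf_n)^2\big).$$
We have $0\le V_n\le2h^dQ(f_n^2)\le C$. By (4), the sum is therefore $\mu V_n+o_{\mathbb P}(1)$. By (D), (8) and dominated convergence,
$$\mu V_n=\int K(y)^2\mu(x-hy)\,dy+O(h^d)\longrightarrow\sigma^2 .$$
Thus $Z_n\Rightarrow\mathcal N(0,\sigma^2)$.

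Since $\min\mathcal J_n\to\infty$, the same argument applies conditionally on any event of positive probability in any fixed $\mathcal F_l$. By $L^1$ approximation,
$$\mathbb E[Ye^{\mathrm itZ_n}]\to\mathbb E[Y]\,e^{-t^2\sigma^2/2}\quad\text{for every bounded }\mathcal F_\infty\text{-measurable }Y. \tag{10}$$

The weights of generation $j$ are $\mathcal F_{j-1}$-measurable, and they lie within $2/n$ of $1$ for $j\in\mathcal J_n$. Orthogonality gives $\mathbb E(\tilde Z_n-Z_n)^2\le C/n^2$. Hence $\tilde Z_n\Rightarrow\mathcal N(0,\sigma^2)$ as well.

### Step 3: proof of Theorem 1

Choose $\beta$ with $\max(2\rho^2,1)<2\beta^2<2^{d\gamma}$. By Proposition 8 and (8),
$$\big(\mathbb E[\mathbf 1_{\{j_*\le n/2\}}\tilde R_n^2]\big)^{1/2}\le C\sum_{j\le n}2^{j-n}\beta^{j-\sqrt n}\le C\beta^{n-\sqrt n}.$$
Now $\mathbb P(j_*\le n/2)\to1$, and
$$\sqrt{N_n}\,\beta^{n-\sqrt n}\le C\big(2\beta^2\,2^{-d\gamma}\big)^{n/2}\beta^{-\sqrt n}\to0.$$
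So $\sqrt{N_n}\tilde R_n\to0$ in probability. The theorem follows from (9) and Step 2. $\square$

### Step 4: proof of Theorem 2

(a) The sequence $2^{j/2}\eta_j$ is increasing, so (4) and (8) give $\mathbb ER_n^2\le C\eta_n^2$. Under (1),
$$N_n\eta_n^2\le C\big(nh^d+(2\alpha^2\,2^{-d\gamma})^n\big)\to0 .$$

(b) Choose $\beta\in(2^{-1/2},|\lambda|)$ larger than the radius of the rest of the spectrum. Then $r=1$ and $M=\lambda$. Averaging Lemma 6 over $\mathbb G_{k_0}$ shows that $W$ exists and that
$$m_if-\mu f=\mu(f\psi)\lambda^iW+O_{L^2}(\beta^i\|f\|).$$
We have $\mu(\psi Qf_n)=\lambda\mu(\psi f_n)$ and $\sum_{j\in\mathcal J_n}(2\lambda)^j/|\mathbb A_n|=(c_\lambda+o(1))\lambda^n$. Hence
$$R_n=(c_\lambda+o(1))\lambda^n\mu(\psi f_n)W+O_{L^2}(\beta^n).$$
The density $\psi\mu$ is essentially bounded, because $|\mu(\psi f)|=|\mu(\psi Qf)|/|\lambda|\le C|f|_1$ by (D). Therefore $\mu(\psi f_n)\to\psi(x)\mu(x)$. Joint convergence of $(Z_n,W)$ follows from (10). $\square$

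## 6. Upper bounds in Theorem 4

Take $\gamma=1/(2s+d)$ and a bounded compactly supported kernel of sufficiently high order. The bias is then at most $C\epsilon_n$. All constants in this section are uniform over the class considered.

Write $m_nf_n-\mu f_n=\xi_n(f_n)+(m_{n-1}-\mu)(Qf_n)$. By (3), (4) and (8), its $L^2$ norm is at most
$$C\big((2^nh^d)^{-1/2}+\eta_{n-1}\big)\le C(\epsilon_n+\alpha^n).$$
This proves three of the four upper bounds.

For the remaining one, let $D=\lceil4L^2\rceil$. Let $\mathcal P$ be the set of real monic polynomials $p(z)=\sum_lp_lz^l$ of degree $D$ whose roots all lie in $\{|z|\le\alpha\}$.

**Lemma 9.** *For each model in $\mathcal C_{\rm HS}$, there is $p\in\mathcal P$ such that $\|Q^lp(Q)f\|\le C(2/3)^l\|f\|$ for all $f\in L^2_0$ and $l\ge0$.*

*Proof.* Let $T=Q|_{L^2_0}$, with nonzero eigenvalues $\lambda_i$ counted with algebraic multiplicity. We use two classical facts [8, §XI.6]. The first is $\sum|\lambda_i|^2\le\|T\|_{\rm HS}^2$. The second is Carleman's inequality: whenever $I-zT$ is invertible,
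$$\Big|\prod_i(1-z\lambda_i)e^{z\lambda_i}\Big|\ \big\|(I-zT)^{-1}\big\|\le\exp\Big(\frac{1+|z|^2\|T\|_{\rm HS}^2}2\Big).$$

At most $D$ eigenvalues have modulus greater than $1/2$. Let $p$ have these as roots, with its other roots at $0$. They are closed under conjugation and have modulus at most $\alpha$, so $p\in\mathcal P$. The order of a pole of the resolvent is at most the algebraic multiplicity. Hence
$$F(z)=z^Dp(1/z)(I-zT)^{-1}=\prod_{|\lambda_i|>1/2}(1-z\lambda_i)\,(I-zT)^{-1}$$
is analytic in $\{|z|<2\}$.

Let $|z|\le3/2$. If $|\lambda_i|>1/2$, then $|e^{z\lambda_i}|\ge e^{-3|\lambda_i|^2}$. If $|\lambda_i|\le1/2$, then $|(1-z\lambda_i)e^{z\lambda_i}|\ge e^{-5|\lambda_i|^2}$, because $|\log(1-t)+t|\le2|t|^2$ for $|t|\le3/4$. Carleman's inequality now gives $\|F(z)\|\le e^{1+7L^2}$.

The coefficient of $z^{l+D}$ in $F$ is $T^lp(T)$. Cauchy's estimate on the circle $|z|=3/2$ proves the lemma. $\square$

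For $n\ge2D$, put $y_i=m_{n-2D+i}f_n$ for $0\le i\le2D$, and define
$$\mathcal R(p,\theta)=\max_{0\le i\le D}\Big|\sum_{l=0}^Dp_l(y_{i+l}-\theta)\Big|.$$
Let $(\hat p,\hat\theta)$ be the first point of a fixed dense sequence in $\mathcal P\times\mathbb R$ at which $\mathcal R\le\inf\mathcal R+2^{-n}$. Our estimator is $\hat\theta$.

Now let $p$ be given by Lemma 9, and put $\theta=\mu f_n$ and $f=f_n-\theta$. For each $j$,
$$\sum_lp_l\,m_{j+l}f=m_j(p(Q)f)+\sum_lp_l\sum_{i=1}^l\xi_{j+i}(Q^{l-i}f).$$
Every polynomial in $\mathcal P$ satisfies $\sum_l|p_l|\le2^D$. So (3), Lemma 9 and (8) give
$$\mathbb E\,\mathcal R(p,\theta)^2\le C2^{-n}\|f_n\|^2\le C\epsilon_n^2 .$$
We also have the identity
$$p(1)\hat p(1)(\hat\theta-\theta)=\sum_i\hat p_i\sum_lp_l(y_{i+l}-\theta)-\sum_lp_l\sum_i\hat p_i(y_{i+l}-\hat\theta).$$
Since $|p(1)\hat p(1)|\ge(1-\alpha)^{2D}$, it follows that
$$(1-\alpha)^{2D}|\hat\theta-\theta|\le2^D\big(2\mathcal R(p,\theta)+2^{-n}\big).$$
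Thus $\hat\theta$ has risk at most $C\epsilon_n$ on $\mathcal C_{\rm HS}$. $\square$

## 7. Lower bounds

By translation we take $x=0$. Let $\mathbf e$ be the first basis vector of $\mathbb R^d$.

### 7.1 The bound $\epsilon_n$

This is the classical i.i.d. bound, obtained with $P(y,\cdot)=\mu\otimes\mu$ and $\nu=\mu$. Let $\mu_0$ be the standard Gaussian density and $\mu_1=\mu_0+h^s g(\cdot/h)$. Here $h=2^{-n/(2s+d)}$, and $g$ is smooth and compactly supported with $\int g=0$ and $g(0)=1$.

For large $L$ and $n$, both models lie in $\mathcal C_{\rm HS}$. Their $\chi^2$-divergence is $O(2^{-n})$ per observation, so it stays bounded for the whole sample. Their values at $0$ differ by $\epsilon_n$. Le Cam's two-point method [15, Theorem 2.2] gives the lower bound $c\epsilon_n$ in all four cases.

### 7.2 The bound $\alpha^n$ for one generation

The obstruction is the one studied for Ornstein–Uhlenbeck models on trees in [1]. Consider
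$$X_{ui}=\theta+\alpha(X_u-\theta)+\sqrt{1-\alpha^2}\,\varepsilon_{ui},$$
with independent $\mathcal N(0,I_d)$ noise. Then $\mu=\mathcal N(\theta,I_d)$. The Hermite polynomials form an orthogonal eigenbasis of $Q$, with eigenvalues $\alpha^{l_1+\dots+l_d}$. So (E) holds and $\|Q\|_{\rm HS}^2=(1-\alpha^2)^{-d}$.

Let $U$ be uniform on $[0,1]^d$, and compare
$$(\theta,X_\emptyset)=(\mathbf e,\ U)\qquad\text{and}\qquad(\theta,X_\emptyset)=\big((1+\alpha^n)\mathbf e,\ U-(1-\alpha^n)\mathbf e\big).$$
Both models lie in $\mathcal C_{\rm HS}$ for large $L$, uniformly in $n$. They give the same value of $(1-\alpha^n)\theta+\alpha^nX_\emptyset$, so $(X_u)_{u\in\mathbb G_n}$ has the same law in both. Their values of $\mu(0)$ differ by at least $c\alpha^n$. This completes the right column of Theorem 4.

### 7.3 A hidden shift register

It remains to prove the lower-left entry of Theorem 4, and Theorem 3. We construct chains with a parameter that affects $\mu(0)$ but takes more than $n$ generations to become visible.

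**The hidden chain.** Fix $a,b\in(0,1)$, a probability vector $q=(q_l)_{l\ge1}$, and signs $\tau_l\in\{-1,1\}$. Constants below do not depend on $q$ or $\tau$.

The state space consists of two points $\dagger_+,\dagger_-$ and the cubes $H_l=\{-1,1\}^l$ for which $q_l>0$. For $z\in[-1,1]^l$, let $S(z,\cdot)$ be the product law on $H_l$ with coordinate means
$$(bz_2,\dots,bz_l,\ \tau_l/2).$$
Put $S(\dagger_\pm,\cdot)=\sum_lq_lS(0_l,\cdot)$, where $0_l$ is the zero vector of $\mathbb R^l$. With the convention $z_1=0$ at $\dagger_\pm$, define
$$\bar Q(z,\cdot)=aS(z,\cdot)+(1-a)\Big(\frac{1+z_1}2\delta_{\dagger_+}+\frac{1-z_1}2\delta_{\dagger_-}\Big).$$

For $m\ge1$ and $z\in[-1,1]^l$, the law $S^m(z,\cdot)$ is a product law whose $i$-th mean is
$$b^mz_{i+m}\quad(i\le l-m),\qquad b^{l-i}\tau_l/2\quad(i>l-m). \tag{11}$$
Decomposing according to the last visit to $\{\dagger_\pm\}$ gives the invariant law $\pi$:
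$$\pi|_{H_l}=q_l\sum_{m\ge1}(1-a)a^mS^m(0_l,\cdot),\qquad \pi(\dagger_\pm)=\frac{1-a}2\Big(1\pm\frac12\sum_lq_la^lb^{l-1}\tau_l\Big). \tag{12}$$

Let $\Lambda$ give mass $q_l2^{-l}$ to each point of $H_l$, and mass $1$ to each of $\dagger_\pm$. The products $\prod_{i\ge0}(1\pm b^i/2)$ are positive and finite. So (11) and (12) imply $c\Lambda\le\pi\le C\Lambda$.

**Lemma 10.** *The kernel $\bar Q$ satisfies (E) with rate $a$. If $q$ is a point mass, it satisfies (E) with rate $ab$. The constants depend only on $a$ and $b$.*

*Proof.* Let $g=\bar Qf$. Then $\|g\|_{L^2(\Lambda)}\le C\|f\|_{L^2(\pi)}$ and $g(\dagger_+)=g(\dagger_-)$. The last property is preserved by $S$, so by induction
$$\bar Q^mg=a^mS^mg+\text{constant}.$$

Let $\|\cdot\|_l$ be the $L^2$ norm for the uniform law on $H_l$. Average $g|_{H_l}$ over the coordinates $i>l-m$, using the means in (11). Expand the result as $\sum_Uc_U\prod_{i\in U}y_i$, where $U$ ranges over the subsets of the remaining coordinates. Jensen's inequality and the bound on $\prod(1+b^i/2)$ give $\sum_Uc_U^2\le C\|g\|_l^2$. By (11),
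$$S^mg(z)=\sum_Uc_Ub^{m|U|}\prod_{i\in U}z_{i+m}.$$
Consequently,
$$|S^mg(0_l)|\le C\|g\|_l,\qquad \|S^mg-S^mg(0_l)\|_l\le Cb^m\|g\|_l .$$
Also $S^mg(\dagger_\pm)=\sum_lq_lS^mg(0_l)$. Therefore $\|S^mg\|_{L^2(\Lambda)}\le C\|g\|_{L^2(\Lambda)}$. If $q_l=1$, we get in addition $\|S^mg-S^mg(0_l)\|_{L^2(\Lambda)}\le Cb^m\|g\|_{L^2(\Lambda)}$.

The lemma follows, because $\pi f$ is the constant closest to $\bar Q^{m+1}f$ in $L^2(\pi)$. $\square$

**Embedding in $\mathbb R^d$.** Let $(Y_u)$ be the BMC with kernel $\bar Q\otimes\bar Q$, started at $\dagger_+$. Fix a smooth probability density $\kappa$ supported in the unit ball, with $\kappa(0)>0$. Put $\kappa_i=\kappa(\cdot-3i\mathbf e)$ for $i\in\mathbb Z$.

Let $J_l=4^{l+1}$. Choose disjoint sets $B_l$ of positive integers with $|B_l|=2^lJ_l$, and bijections
$$\iota_l:H_l\times\{1,\dots,J_l\}\to B_l.$$
Take independent marks $I_{u,l}$, uniform on $\{1,\dots,J_l\}$. Given the hidden states and the marks, draw the $X_u$ independently with density

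- $\kappa_0$ if $Y_u=\dagger_+$;
- $\kappa_{-1}$ if $Y_u=\dagger_-$;
- $\kappa_{\iota_l(Y_u,I_{u,l})}$ if $Y_u\in H_l$.

For fixed bijections, $X_u$ determines $Y_u$. So $X$ is a BMC with conditionally independent siblings. We treat points outside all the supports as $\dagger_+$.

The densities of $Q(y,\cdot)$ and $\mu$ are convex combinations of the $\kappa_i$. This gives (D) and uniform bounds on each derivative of $\mu$. By (12), $\nu=\kappa_0\le4\mu/(1-a)$ and $\mu(0)=\kappa(0)\pi(\dagger_+)$.

For $j\ge1$ we have $Q^jf(X_u)=\bar Q^j\bar f(Y_u)$, where $\bar f$ is the conditional mean of $f$ given the hidden state. Since $\|\bar f\|_{L^2(\pi)}\le\|f\|$, Lemma 10 also holds for $Q$.

**Lemma 11.** *Draw all $\tau_l$ and $\iota_l$ independently and uniformly. If $q_n>0$, every estimator $\hat\theta$ based on $(X_u)_{u\in\mathbb T_n}$ satisfies, under this prior,*
$$\mathbb P\big(|\hat\theta-\mu(0)|\ge\delta_n\big)\ge\tfrac14,\qquad \delta_n=\tfrac14\kappa(0)(1-a)q_na^nb^{n-1}.$$

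*Proof.* Condition on $(\tau_l,\iota_l)_{l\ne n}$. Put $O_u=*$ if $Y_u\in H_n$, and $O_u=Y_u$ otherwise.

The law of $(O_u)_{u\in\mathbb T_n}$ does not depend on $\tau_n$. To see this, run the chains for $\tau_n=\pm1$ with the same uniform random variables. We claim that in each generation $j\le n$ the $O_u$ agree, and that states in $H_n$ agree in coordinates $1,\dots,n-j$. This follows by induction. A shift determines coordinate $i<n$ from the parent's coordinate $i+1$. A jump to $\dagger_\pm$ uses only the parent's first coordinate. On entry to $H_n$ from $\dagger_\pm$, only coordinate $n$ involves $\tau_n$.

Let $F$ be the event that the marks $I_{u,n}$, $u\in\mathbb T_n$, are distinct. It is independent of the hidden chain and the parameters, and
$$\mathbb P(F)\ge1-|\mathbb T_n|^2/(2J_n)\ge1/2.$$
On $F$, given the hidden states and the marks, the map $u\mapsto\iota_n(Y_u,I_{u,n})$ is a uniform injection of $\{u\in\mathbb T_n:O_u=*\}$ into $B_n$. Thus the law of the data given $F$ depends on the hidden chain only through the law of $(O_u)$. In particular, it is the same for both values of $\tau_n$.

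By (12), the two corresponding values of $\mu(0)$ differ by $2\delta_n$. So, given $F$, the error is at least $\delta_n$ with probability at least $1/2$. $\square$

**End of the proof of Theorem 4.** Take $a=b=\sqrt\alpha$ and $q_n=1$. By Lemma 10, all the resulting models lie in $\mathcal C$ once $L\ge L_0(\alpha,s,d)$. Here $\delta_n=c\alpha^n$, so Lemma 11 gives a minimax risk of at least $c\alpha^n/2$. $\square$

**Proof of Theorem 3.** Take $a=\alpha$ and $q_l=1/(l(l+1))$. Choose $b<1$ with $2^{d\gamma}<2(\alpha b)^2$. All the resulting models satisfy (E), (D) and (I), and $\sqrt{N_n}\,\delta_n\to\infty$.

By Lemma 11 and the reverse Fatou lemma, the prior mean of
$$\limsup_n\ \mathbb P_{\tau,\iota}\big(|\hat\theta_n-\mu(0)|\ge\delta_n\big)$$
is at least $1/4$. So this limit superior is at least $1/4$ for some single model $(\tau,\iota)$. For that model, $\sqrt{N_n}(\hat\theta_n-\mu(0))$ is not tight. $\square$

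## References

1. C. Ané, L. S. T. Ho, S. Roch. Phase transition on the convergence rate of parameter estimation under an Ornstein–Uhlenbeck diffusion on a tree. arXiv:1406.1568.
2. S. V. Bitseki Penda. Moderate deviation principles for kernel estimator of invariant density in bifurcating Markov chains models. arXiv:2109.00808.
3. S. V. Bitseki Penda, J.-F. Delmas. Central limit theorem for kernel estimator of invariant density in bifurcating Markov chains models. *J. Theoret. Probab.* 36 (2023), 1591–1625. arXiv:2106.08626.
4. S. V. Bitseki Penda, J.-F. Delmas. Central limit theorem for bifurcating Markov chains under $L^2$-ergodic conditions. *Adv. Appl. Probab.* 54 (2022), 999–1031.
5. S. V. Bitseki Penda, M. Hoffmann, A. Olivier. Adaptive estimation for bifurcating Markov chains. arXiv:1509.03119.
6. S. V. Bitseki Penda, A. Roche. Local bandwidth selection for kernel density estimation in bifurcating Markov chain model. arXiv:1706.07034.
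7. J.-C. Deville, C.-E. Särndal. Calibration estimators in survey sampling. *J. Amer. Statist. Assoc.* 87 (1992).
8. N. Dunford, J. T. Schwartz. *Linear Operators, Part II*. Interscience, 1963.
9. J. Guyon. Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging. *Ann. Appl. Probab.* 17 (2007), 1538–1569.
10. P. Hall, C. C. Heyde. *Martingale Limit Theory and Its Application*. Academic Press, 1980.
11. H. Kesten, B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton–Watson processes. *Ann. Math. Statist.* 37 (1966).
12. A. Mousavi, L. Li, Q. Liu, D. Zhou. Black-box off-policy estimation for infinite-horizon reinforcement learning. ICLR, 2020.
13. S. Roch, K. Rohe. Generalized least squares can overcome the critical threshold in respondent-driven sampling. arXiv:1708.04999.
14. D. Shanks. Non-linear transformations of divergent and slowly convergent sequences. *J. Math. and Phys.* 34 (1955).
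15. A. B. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.
16. Y. Yan, B. Hanlon, S. Roch, K. Rohe. Asymptotic seed bias in respondent-driven sampling. arXiv:1808.10593.
17. Y. Zhang, K. Rohe, S. Roch. Reducing seed bias in respondent-driven sampling by estimating block transition probabilities. arXiv:1812.01188.
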